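# Local uniqueness and non-degeneracy of blowup solutions for Liouville systems via the reduced energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study blowup solutions of Liouville systems on a closed surface. Cheng, Li and Zhang stated that such solutions are locally unique and non-degenerate if the blowup configuration is non-degenerate and a leading coefficient does not vanish. We show by an example that this statement is false as printed, and we give a short proof of a corrected version covering each of its three cases. The proof needs one expansion of a reduced energy, and only in the uniform norm. The derivatives of the expansion follow by interpolation.

## 1. Introduction and main results

Let $(M,g)$ be a closed Riemann surface of area $1$, and let $I=\{1,\dots,n\}$. We consider
$$-\Delta u_i=\sum_{j}a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big),\qquad\int_Mu_i=0,\qquad i\in I.\tag{1.1}$$
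The $h_i$ are smooth and positive, $\rho_i>0$, and the matrix $A=(a_{ij})$, with inverse $(a^{ij})$, satisfies

- **(H1)** $A$ is symmetric, nonnegative, irreducible and invertible;
- **(H2)** $a^{ii}\le0$, $a^{ij}\ge0$ for $i\ne j$, and $\sum_ja^{ij}\ge0$.

Such systems describe interacting species in vortex theory and chemotaxis. Their entire solutions were classified in [CSW, LZ1], and the masses of these solutions fill a hypersurface. Put
$$Q(\sigma)=4\sum_i\sigma_i-\sigma\cdot A\sigma,\qquad\Lambda(\rho)=Q\Big(\frac{\rho}{2\pi N}\Big),\qquad\Gamma_N=\{\rho:\rho_i>0,\ \Lambda(\rho)=0\}.$$
Blowup at $N$ points forces $\rho$ to approach $\Gamma_N$ [LZ2]. Sharp estimates are given in [LZ3, HZ, AFHZ], and a construction in [CLZ1]. For a single equation, local uniqueness was proved in [BJLY] and the proof was simplified in [WZ]. For systems, the only treatment we know is [CLZ2]. It expands the solutions to arbitrary finite order and applies Pohozaev identities to the difference of two solutions.

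**Definition 1.1.** Let $u^k$ solve (1.1) with parameters $\rho^k\to\rho^*\in\Gamma_N$, and put $\mu_i^k=\rho_i^kh_ie^{u_i^k}/\int_Mh_ie^{u_i^k}$. We say that $u^k$ *blows up at* $q^*=(q_1^*,\dots,q_N^*)$ if $\mu_i^k\to0$ locally uniformly away from the distinct points $q_t^*$, and $\mu_i^k\rightharpoonup\rho_i^*\sum_t\alpha_t\delta_{q_t^*}$ with $\alpha_t>0$.

Set
$$\sigma^*=\frac{\rho^*}{2\pi N},\qquad m_i^*=(A\sigma^*)_i,\qquad m^*=\min_im_i^*,\qquad\hat I=\{i:m_i^*=m^*\}.$$
Either $2<m^*<4$, or $m_i^*=4$ for all $i$. Let $V$ be a radial entire solution with masses $2\pi\sigma^*$ (Section 2), so that $V_i=-m_i^*\ln|y|+I_i+o(1)$ at infinity. If $m^*=4$, we take $e^{V_i}=2\sigma_i^*(1+|y|^2)^{-2}$.

Let $G$ be the Green's function of mean zero and $\gamma$ its regular part. We assume

**(G)** $q^*$ is a non-degenerate critical point of
$$f(x)=\sum_{t,i}\rho_i^*\Big[\ln h_i(x_t)+\pi m_i^*\gamma(x_t,x_t)+\pi m_i^*\sum_{s\ne t}G(x_t,x_s)\Big].$$

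Divide $M$ into disjoint pieces $\Omega_t$, each a neighbourhood of $q_t^*$. At $q_t^*$ take an isothermal coordinate $z$ with $dV_g=e^\psi dz$, $\psi(0)=0$ and $\nabla\psi(0)=0$. Define $W_i$ and the smooth functions $\varphi_{it}$ by
$$W_i=h_i\exp\Big(2\pi m_i^*\sum_sG(\cdot,q_s^*)\Big),\qquad W_i\,dV_g=|z|^{-m_i^*}e^{\varphi_{it}(z)}dz\quad\text{near }q_t^*,\tag{1.2}$$
and put
$$H_{it}=\varphi_{it}(0),\qquad p_{it}=\nabla\varphi_{it}(0),\qquad L_{it}=\Delta\varphi_{it}(0)+|p_{it}|^2.$$
If $m^*=4$, then $L_{it}=\Delta\ln h_i(q_t^*)-2K(q_t^*)+8\pi N+|p_{it}|^2$, where $K$ is the Gauss curvature. For $i\in\hat I$ let
$$D_{it}=e^{I_i}\lim_{r\to0}\Big[e^{-H_{it}}\int_{\Omega_t\setminus\{|z|<r\}}W_i\,dV_g-\frac{2\pi r^{2-m^*}}{m^*-2}+\frac\pi2L_{it}\ln r\Big],\tag{1.3}$$
where the last term is present only if $m^*=4$. In that case we also need
$$S_t=\frac12\sum_i\int_{\mathbb R^2}e^{V_i}(p_{it}\cdot y)\,\xi_i,\qquad-\Delta\xi_i=\sum_ja_{ij}e^{V_j}(\xi_j+p_{jt}\cdot y).\tag{1.4}$$
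Here $\xi$ is an odd bounded solution. It exists by Section 4, and $S_t$ does not depend on its choice.

Following [AFHZ], we call $q^*$ *balanced* if $(H_{it}-H_{i1})/(m_i^*-2)$ is independent of $i$ for every $t$. This is automatic if $N=1$. For balanced $q^*$, the number $\omega_t=e^{H_{it}-H_{i1}}$ is the same for all $i\in\hat I$. For such $i$ we set
$$d_i=\sum_t\omega_tD_{it}\quad(m^*<4),\qquad d_i=\frac\pi2e^{I_i}\sum_t\omega_tL_{it}\quad(m^*=4).$$
If $m^*=4$, we also set
$$d_0=\sum_t\omega_t\Big[S_t+\sum_i\Big(D_{it}-\frac\pi4e^{I_i}L_{it}\ln\omega_t\Big)\Big].$$
The three cases are:

- **A:** $m^*<4$ and $\sum_{i\in\hat I}d_i\ne0$.
- **B:** $m^*=4$ and $\sum_{i\in I}d_i\ne0$.
- **C:** $m^*=4$, $\sum_{i\in I}d_i=0$ and $d_0\ne0$.

**Theorem 1.1.** Assume (H1), (H2), (G) and one of the following.

(i) $q^*$ is not balanced.

(ii) $q^*$ is balanced and all $d_i$ ($i\in\hat I$) are positive, or $N=1$ and they are all negative.

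(iii) $q^*$ is balanced, one of A, B, C holds, and
$$|\rho^k-\rho^*|^2\le C|\Lambda(\rho^k)|.\tag{1.5}$$

Then two sequences of solutions with the same parameters $\rho^k$ which blow up at $q^*$ coincide for large $k$.

**Theorem 1.2.** Under the same assumptions, let $u^k$ blow up at $q^*$. For large $k$, the only solution of
$$\Delta\Big(\sum_ja^{ij}\phi_j\Big)+\mu_i^k\Big(\phi_i-\frac1{\rho_i^k}\int_M\mu_i^k\phi_i\Big)=0,\qquad\int_M\phi_i=0,\qquad i\in I,\tag{1.6}$$
is $\phi=0$.

Condition (1.5) cannot be omitted from (iii).

**Theorem 1.3.** Assume (H1), (H2), (G) and $N=1$. Suppose that the $d_i$ ($i\in\hat I$) take both signs. Then there are two sequences of solutions with the same parameters which blow up at $q^*$ and differ for every $k$. There is also a sequence of degenerate solutions which blows up at $q^*$.

**Example.** On a flat torus take $A=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, $\rho^*=(8\pi,8\pi)$, $h_2\equiv1$, and $h_1=e^{-(2\pi+1)|z|^2}$ near $q^*$. Then (H1), (H2) and (G) hold, $m^*=4$, $L_{11}=-4$ and $L_{21}=8\pi$. Since $L_{11}+L_{21}\ne0$, all hypotheses of case B in [CLZ2, Theorems 1.1 and 1.2] hold. By Theorem 1.3, both conclusions fail.

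**Remark 1.1.** Theorems 1.1 and 1.2 thus necessarily differ from the statements in [CLZ2]. There are two changes.

*The parameters.* No condition on $\rho^k$ is printed in [CLZ2]. However, the estimates it takes from [LZ3, HZ] assume that the differences $\rho_i^k-\rho_i^*$ all have the same sign. That assumption implies (1.5), because all entries of $\nabla\Lambda(\rho^*)$ are negative. Cases (i) and (ii) need no such condition. In particular, A alone suffices if $N=1$ and $\hat I$ is a single index.

*The constants.* In A we sum over $\hat I$ and keep the singular factor of $W_i$. In B we keep the weights $e^{I_i}$. Both choices agree with [LZ3, Theorems 1.2 and 1.3]. In C, the term $S_t$ and the two logarithmic terms are absent from [CLZ2]. They vanish if all $p_{it}$ and $L_{it}$ do. Our constants are the actual coefficients of the reduced energy.

We claim nothing in the balanced cases not covered by Theorems 1.1–1.3.

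The proof is a Lyapunov–Schmidt reduction in which the local masses, the centres and the logarithms of the scales are parameters. Using reduced energies for mean field equations is classical; see [EF], where derivatives of the energy are expanded by direct computation. We avoid such computations by combining two standard devices. Moving the bubbles by diffeomorphisms shows that *every* derivative of the reduced energy grows at most logarithmically. The Landau–Kolmogorov inequality then allows us to differentiate its expansion. As a result, we never subtract two solutions, and we need no correction to the bubble beyond first order. The quadratic term in (5.3) is the counterpart of the mass variance identity of [AFHZ].

Section 2 collects preliminary facts. Section 3 contains the reduction and Section 4 the expansion. The theorems are proved in Section 5. The appendix treats the linear operator.

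## 2. Preliminary results

The limit system is
$$-\Delta V_i=\sum_ja_{ij}e^{V_j}\ \text{ in }\mathbb R^2,\qquad\int_{\mathbb R^2}e^{V_i}=2\pi\sigma_i.\tag{2.1}$$
Write $G_0\nu=-\frac1{2\pi}\ln|\cdot|*\nu$. The following is all that we use from the literature on Liouville systems.

**Proposition 2.1** ([CSW], [LZ1, Theorem 1.1], [LZ3, Theorem 2.1(2) and Lemma 2.2]). Assume (H1), and let all $\sigma_i>0$.

(a) Problem (2.1) is solvable if and only if $Q(\sigma)=0$ and $Q(\sigma^J)>0$ for all $\emptyset\ne J\subsetneq I$. Here $\sigma^J$ is $\sigma$ with the entries outside $J$ replaced by $0$.

(b) The solution is radial about a point, is unique up to translation and dilation, and satisfies $V=AG_0e^V+\text{const}$.

(c) If $V$ is radial, the bounded solutions of $-\Delta\phi_i=\sum_ja_{ij}e^{V_j}\phi_j$ are spanned by $Z_0=y\cdot\nabla V+2$, $Z_1=\partial_1V$ and $Z_2=\partial_2V$.

Hypothesis (H2) enters only through the next lemma. Parts (b) and (c) are known from [LZ2]. We write $\mathbf 1=(1,\dots,1)$.

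**Lemma 2.1.** Let $\sigma\ge0$, $\sigma\ne0$, $Q(\sigma)=0$ and $w=A\sigma-2\cdot\mathbf1$.

(a) $w\cdot A^{-1}w>0$, and $A$ is negative definite on $\{\theta:w\cdot\theta=0\}$.

(b) $w_i>0$ for all $i$.

(c) If $0\le\sigma'\le\sigma$, $\sigma'\ne0$ and $Q(\sigma')\le0$, then $\sigma'=\sigma$.

**Proof.** Let $a>0$ be the Perron eigenvalue of $A$, which is simple. For large $c$, its positive eigenvector is an eigenvector of the nonnegative matrix $A^{-1}+c\,\mathrm{Id}$. So $1/a$ is the largest eigenvalue of $A^{-1}$, and $A$ has exactly one positive eigenvalue. Moreover $w\cdot A^{-1}w=4\sum_{i,j}a^{ij}>0$. Since $\{w\cdot\theta=0\}$ is the $A$-orthogonal complement of $A^{-1}w$, (a) follows.

By (a), $w\cdot\theta\neq0$ on the convex set $\{\theta\ge0,\ \theta\ne0\}$, because $\theta\cdot A\theta\ge0$ there. Since $w\cdot\sigma=2\sum\sigma_i>0$, we get (b).

For (c), we may shrink $\sigma'$ and assume $Q(\sigma')=0$. With $w'=A\sigma'-2\cdot\mathbf1$ we have $0=Q(\sigma')-Q(\sigma)=(w+w')\cdot(\sigma-\sigma')$. Now apply (b) to $w$ and $w'$. $\Box$

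In particular $V$ exists for $\sigma=\sigma^*$. Put $\nu^*=e^V$ and $Y_a=\nu^*Z_a$, with products taken componentwise. Thus $Y_0=\operatorname{div}(y\nu^*)$, and $Y_a=\partial_a\nu^*$ for $a=1,2$. Fix $\zeta_0,\zeta_1,\zeta_2\in C_c^\infty(\mathbb R^2,\mathbb R^n)$, with $\zeta_0$ radial and $\zeta_a=y_a\tilde\zeta(|y|)$ for $a=1,2$, such that
$$\int\zeta_a\cdot\nu^*=0,\qquad\int\zeta_a\cdot Y_{a'}=\delta_{aa'}.\tag{2.2}$$
For $b\in\mathbb R^3$ write $b\zeta=\sum_ab_a\zeta_a$.

**Lemma 2.2** (Landau–Kolmogorov). If $R$ is smooth on a ball of radius $s$ and $j<k$, then at the centre
$$|D^jR|\le C_k\big(s^{-j}\sup|R|+s^{k-j}\sup|D^kR|\big).$$

**Proof.** Rescale to $s=1$. Then use Taylor's formula and the equivalence of norms on polynomials of degree less than $k$. $\Box$

**Notations.**

- $\beta=m^*-2\in(0,2]$, $\beta'=\min\{1,\beta\}$ and $w=A\sigma^*-2\cdot\mathbf1$.
- $\delta>0$ is small and fixed. An exponent $a\pm$ means $a\pm C\delta$, with $C$ independent of $\delta$.
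- From now on, densities refer to a smooth area form $dz$ which is Lebesgue measure in each chart. We write $h_i\,dV_g=\tilde h_i\,dz$ and $G\mu=\int G(\cdot,z)\mu(z)\,dz$.
- $\tau>0$ is fixed so that the coordinate disc $B_{4\tau}$ at $q_t^*$ lies in $\Omega_t$.

## 3. Reduction around the blowup points

### 3.1 An auxiliary problem

The parameters are $P=(\sigma_t,x_t,\lambda_t)_{t=1}^N$, with $\sigma_t=(\sigma_{it})\in\mathbb R^n$, $x_t$ in the $t$-th chart, and $\lambda_t\in\mathbb R$. Put
$$m_t=(m_{it})=A\sigma_t,\qquad\varepsilon_t=e^{-\lambda_t},\qquad\lambda=\frac1N\sum_t\lambda_t,\qquad\varepsilon=e^{-\lambda}.$$
For a small $r'>0$, let $\mathcal P$ be the region
$$|\sigma_t-\sigma^*|<r',\qquad|x_t|<r',\qquad\lambda>1/r',\qquad|\lambda_t-\lambda|<\delta\lambda.$$

In the $t$-th chart write $y=(z-x_t)/\varepsilon_t$. On $\Omega_t$ write $\langle y\rangle=1+\operatorname{dist}(\cdot,x_t)/\varepsilon_t$. We equip $X=L^\infty(M,\mathbb R^n)$ with the norm
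$$\|\mu\|=\max_t\sup_{\Omega_t}\varepsilon_t^2\langle y\rangle^{2+\delta}|\mu|,$$
which controls the $L^1$ norm uniformly. For a function $\nu$ on $\mathbb R^2$, let $[\nu]_t$ equal $\varepsilon_t^{-2}\nu(y)$ on $B_\tau(x_t)$ and $0$ elsewhere. Put $\mu^*=\sum_t[\nu^*]_t$.

For $\mu\in X$ and $b=(b_t)\in(\mathbb R^3)^N$, define on $\Omega_t$
$$U(\mu,b)=AG\mu+b_t\zeta(y),\qquad T_i(\mu,b)=2\pi\sigma_{it}\frac{\tilde h_ie^{U_i}}{\int_{\Omega_t}\tilde h_ie^{U_i}}.$$
The auxiliary problem is
$$\mathcal N(\mu,b):=\Big(\mu-T(\mu,b),\ \Big(\int_{\Omega_t}\zeta_a(y)\cdot\mu\Big)_{a,t}\Big)=0.\tag{3.1}$$
Its solutions are critical points of
$$J(\mu,b)=\frac12\int_M\mu\cdot AG\mu-\sum_{i,t}2\pi\sigma_{it}\ln\Big(\frac1{2\pi\sigma_{it}}\int_{\Omega_t}\tilde h_ie^{U_i}\Big),$$
because
$$DJ(\mu,b)[\dot\mu,\dot b]=\int_M(\mu-T)\cdot U(\dot\mu,\dot b)-\sum_t\int_{\Omega_t}\mu\cdot\dot b_t\zeta.\tag{3.2}$$
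The *planar problem* is obtained by taking one piece $\Omega_1=\mathbb R^2$, with $x_1=0$, $\varepsilon_1=1$, $\tilde h_i=1$ and $G=G_0$. We mark its objects by the superscript $\infty$.

**Proposition 3.1.** For small $r$, and then small $r'$, the following holds for $P\in\mathcal P$. Problem (3.1) has exactly one solution $(\mu(P),b(P))$ in the ball $\mathcal B=\{\|\mu-\mu^*\|+|b|\le r\}$. On $\mathcal B$, the inverse of $D\mathcal N$ is uniformly bounded and
$$\|\mu-\mu(P)\|+|b-b(P)|\le C\|\mathcal N(\mu,b)\|.\tag{3.3}$$
The solution is smooth in $P$, and the *reduced energy* $\mathcal F(P)=J(\mu(P),b(P))$ satisfies
$$|D^k\mathcal F|\le C_k\lambda\qquad\text{for every }k.\tag{3.4}$$
Likewise, for $\sigma$ near $\sigma^*$ the planar problem has a unique solution $(\nu^\sigma,b^\sigma)$ near $(\nu^*,0)$, and it is smooth in $\sigma$.

**Proof. Step 1. Solvability.** On $\Omega_t$ we have
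$$G\mu=\frac1{2\pi}\big(\lambda_t-\ln\langle y\rangle\big)\int_{\Omega_t}\mu+O(\|\mu\|).\tag{3.5}$$
Indeed, $G=-\frac1{2\pi}\ln\operatorname{dist}+O(1)$, the other pieces contribute $O(\|\mu\|)$, and
$$\int\big|\ln(|y-y'|/\langle y\rangle)\big|\,\langle y'\rangle^{-2-\delta}dy'$$
is bounded uniformly in $y$.

The constant $\lambda_t$ in (3.5) cancels in the quotient defining $T$. Each derivative of $T$ with respect to $(\mu,b,\sigma)$ costs at most a factor $C(1+\ln\langle y\rangle)$. So for small $r$ we have on $\mathcal B$, in directions of norm one,
$$|D^kT|\le C_k\,\varepsilon_t^{-2}\langle y\rangle^{-m^*+\delta}\quad\text{on }\Omega_t,\qquad k\ge0.\tag{3.6}$$
Since $m^*-\delta>2+\delta$, all derivatives of $\mathcal N$ are uniformly bounded, and $|D^kJ|\le C_k\lambda$.

As $r'\to0$, $\varepsilon_t^2T(\mu^*,0)\to\nu^*$ locally uniformly in $y$. Together with (3.6), this gives $\mathcal N(\mu^*,0)\to0$. By Lemma A.1, $D\mathcal N(\mu^*,0)$ has a uniformly bounded inverse. The contraction principle now gives (3.3) and a unique solution, which lies in the ball of radius $r/2$. It is smooth in $P$ by the implicit function theorem. The planar case is the same.

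**Step 2. Uniform bounds for the derivatives.** Fix $P^0\in\mathcal P$, and a cutoff $\chi\in C_c^\infty(B_{3\tau})$ equal to $1$ on $B_{2\tau}$. For $P$ near $P^0$, let $\Phi$ be the diffeomorphism given in the $t$-th chart by
$$\Phi(z)=z+\chi(z)\big(x_t+e^{\lambda_t^0-\lambda_t}(z-x_t^0)-z\big),$$
and by the identity elsewhere. It preserves each $\Omega_t$, and on $B_{2\tau}$ it turns the variable $y$ of $P$ into that of $P^0$.

Pull back the measure $\mu\,dz$ by $\Phi$. Then $\mathcal N$ and $J$ become the same expressions with the *fixed* centres and scales of $P^0$, except that $G$ is replaced by $G(\Phi\cdot,\Phi\cdot)$ and $\tilde h_i$ by $(\tilde h_i\circ\Phi)\det D\Phi$. In a chart,
$$\ln\frac{|\Phi(z)-\Phi(z')|}{|z-z'|}=\ln\Big|\int_0^1D\Phi\big(z'+s(z-z')\big)\,ds\ \frac{z-z'}{|z-z'|}\Big|.$$
Hence $G(\Phi\cdot,\Phi\cdot)-G$ is a smooth function of $P$ with values in $L^\infty(M\times M)$, and its derivatives are bounded independently of $\varepsilon$. The same is true of the new $\ln\tilde h_i$.

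The bounds of Step 1 on $\mathcal N$ and $J$ therefore extend to derivatives in $P$. By implicit differentiation, all derivatives of the pulled-back solution are bounded at $P^0$. This gives (3.4). $\Box$

By uniqueness, $\nu^\sigma$ and $b^\sigma\zeta$ are radial. Newton's theorem on radial potentials then gives
$$\nu_i^\sigma=e^{I_i(\sigma)}|y|^{-(A\sigma)_i}\big(1+O(|y|^{-\beta+})\big)\qquad(|y|\ge1),\tag{3.7}$$
where $I_i(\sigma)=\ln\big(2\pi\sigma_i/\int e^{U_i^\infty}\big)$ is smooth and $I_i(\sigma^*)=I_i$. We put $E(\sigma)=J^\infty(\nu^\sigma,b^\sigma)$.

### 3.2 Solutions as critical points

Let $\mathcal P_\rho=\{P\in\mathcal P:2\pi\sum_t\sigma_t=\rho\}$.

**Proposition 3.2.** A point $P$ is critical for $\mathcal F|_{\mathcal P_\rho}$ if and only if $b(P)=0$ and $\mu(P)$ is the density of a solution of (1.1), namely $u=AG\mu(P)$. In that case the kernel of the Hessian is isomorphic to the solution space of (1.6).

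**Proof.** Write $T_i=\tilde h_ie^{U_i+c_{it}}$ on $\Omega_t$. Since $DJ=0$ at the solution, only the explicit dependence of $J$ on $P$ contributes to the gradient:
$$\partial_{\sigma_{it}}\mathcal F=2\pi(c_{it}+1),\qquad\nabla_{(x_t,\lambda_t)}\mathcal F=-\mathsf M_t^{\top}b_t.$$
Here $\mathsf M_t$ is the Jacobian of $(\int\zeta_a(y)\cdot\mu)_a$ with respect to $(x_t,\lambda_t)$, at fixed $\mu$. It is invertible: in the variables $(-\lambda_t,x_t/\varepsilon_t)$ it is close to the identity, by (2.2). So $P$ is critical exactly when $b=0$ and $c_{it}$ does not depend on $t$. This is (1.1).

At such a point, $\dot P$ lies in the kernel of the Hessian exactly when $\dot b=0$ and $\dot c_{it}=\dot c_i$ does not depend on $t$. Then $\dot\mu_i=\mu_i(\phi_i+\dot c_i)$ with $\phi=AG\dot\mu$ and $\int\dot\mu_i=0$. This is (1.6).

Conversely, a solution of (1.6) gives such a $\dot\mu$. Its masses on the $\Omega_t$ determine $\dot\sigma$, and the linearized constraints determine $(\dot x_t,\dot\lambda_t)$ through $\mathsf M_t$. Then $(\dot\mu,0)$ solves the linearization of (3.1) in the direction $\dot P$. So it is the derivative of $(\mu(P),b(P))$ in that direction. The two constructions are inverse to each other. $\Box$

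**Proposition 3.3.** Let $u^k$ blow up at $q^*$. Along a subsequence, $\mu^k=\mu(P^k)$ for critical points $P^k\in\mathcal P_{\rho^k}$ with $\sigma_t^k\to\sigma^*$, $x_t^k\to0$ and $\lambda^k\to\infty$.

**Proof.** The argument is standard; compare [CL, LZ2]. We have
$$\ln\mu_i^k=\ln\tilde h_i+(AG\mu^k)_i+c_i^k.\tag{3.8}$$

**Step 1. The profile.** Let $\varepsilon_t^{-2}$ be the maximum of $\max_i\mu_i^k$ on $\Omega_t$, attained at $x_t$. Then $x_t\to0$ and $\varepsilon_t\to0$. The rescaled densities $\nu^k(y)=\varepsilon_t^2\mu^k$ are bounded in $L^1\cap L^\infty$. By (3.8), $\nabla\ln\nu_i^k$ is locally bounded. So a subsequence converges locally uniformly to some $\nu\ne0$ with $\nabla\nu_i=\nu_i\nabla(AG_0\nu)_i$.

Test this equation with a compactly supported vector field $\Xi$, sum over $i$, and symmetrize:
$$\sum_i\int\nu_i\operatorname{div}\Xi=\frac1{4\pi}\sum_{i,j}a_{ij}\iint\frac{(\Xi(y)-\Xi(y'))\cdot(y-y')}{|y-y'|^2}\,\nu_i(y)\nu_j(y').$$
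Take $\Xi=y\chi(sy)$ and let $s\to0$. This gives $Q(\sigma')=0$ for $\sigma'=\frac1{2\pi}\int\nu$.

By Fatou's lemma, $\sigma'\le N\alpha_t\sigma^*$. If $\alpha_t\le1/N$, Lemma 2.1(c) forces $\sigma'=\sigma^*$ and $\alpha_t=1/N$. Since $\sum\alpha_t=1$, this is the case for every $t$. By Proposition 2.1, after changing $x_t$ and $\varepsilon_t$ we have $\nu=\nu^*$, and no mass is lost in $\Omega_t$.

By (2.2) and the inverse function theorem, a further change of $x_t$ by $o(\varepsilon_t)$ and of $\lambda_t$ by $o(1)$ achieves $\int_{\Omega_t}\zeta_a(y)\cdot\mu^k=0$. Put $2\pi\sigma_t=\int_{\Omega_t}\mu^k$. Then $(\mu^k,0)$ solves (3.1).

**Step 2. Decay.** For $z\in\Omega_t$, (3.8) gives
$$\ln\frac{\mu_i^k(z)}{\mu_i^k(x_t)}=\frac1{2\pi}\int_{\Omega_t}\ln\frac{\operatorname{dist}(x_t,z')}{\operatorname{dist}(z,z')}\,(A\mu^k)_i(z')\,dz'+O(1).$$
Fix a large $R_1$. The region $\langle y'\rangle\le R_1$ contributes at most $-(m_i^*-\delta/2)\ln\langle y\rangle+C$. The remaining region has small mass and bounded rescaled density, so it contributes at most $(\delta/2)\ln\langle y\rangle+C$. Hence $\varepsilon_t^2\mu^k\le C\langle y\rangle^{-m^*+\delta}$, and $\|\mu^k-\mu^*\|\to0$.

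Finally, (3.8) and (3.5) at $x_t$ give $(m_{it}-2)\lambda_t=-c_i^k+O(1)$. So $\lambda_t/\lambda\to1$ and $P^k\in\mathcal P$. Propositions 3.1 and 3.2 finish the proof. $\Box$

## 4. An expansion of the reduced energy

We extend (1.2) to general $(\sigma,x)$ by
$$W_i=\tilde h_i\exp\Big(2\pi\sum_sm_{is}G(\cdot,x_s)\Big)=|z-x_t|^{-m_{it}}e^{\varphi_{it}(z)}.$$
In this section $H_{it}$, $p_{it}$ and $L_{it}$ are computed from $\varphi_{it}$ at $x_t$, so they are smooth functions of $(\sigma,x)$. Let $G^{\rm reg}$ be $G+\frac1{2\pi}\ln|z-z'|$ for two points in the same chart, and $G$ for points in different charts. Put
$$F(\sigma,x)=2\pi\sum_{i,t}\sigma_{it}\ln\tilde h_i(x_t)+2\pi^2\sum_{t,s}(\sigma_t\cdot A\sigma_s)\,G^{\rm reg}(x_t,x_s).$$
Then $\partial_{\sigma_{it}}F=2\pi H_{it}$ and $\nabla_{x_t}F=2\pi\sum_i\sigma_{it}p_{it}$. Also $F=f/N$ when all $\sigma_t=\sigma^*$, because $\gamma=G^{\rm reg}+\psi/4\pi$ on the diagonal and $Q(\sigma^*)=0$.

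Define $R$ by
$$\mathcal F=\sum_t\big[\pi Q(\sigma_t)\lambda_t+E(\sigma_t)\big]-F(\sigma,x)-R,\tag{4.1}$$
and write $\partial_\lambda=\sum_t\partial_{\lambda_t}$.

**Proposition 4.1.** There is $\alpha>0$ such that, for $j\le2$,
$$D^jR=O(\varepsilon^{\beta-}),\qquad\partial_\lambda^j(R-R_0)=O(\varepsilon^{\beta+\alpha}).$$
If $m^*<4$, then
$$R_0=\sum_t\sum_{i\in\hat I}D_{it}\,\varepsilon_t^{m_{it}-2}.$$
If $m^*=4$, then
$$R_0=\sum_tS_t\varepsilon_t^2+\sum_{i,t}\Big[D_{it}\,\varepsilon_t^{m_{it}-2}+\frac\pi2e^{I_i(\sigma_t)}L_{it}\,\varepsilon_t^2\Big(\int_0^{\lambda_t}e^{(4-m_{it})s}ds+C_{it}\Big)\Big].$$
The coefficients $D_{it}$, $S_t$, $C_{it}$ are continuous in $(\sigma,x)$. At $(\sigma^*,q^*)$ they equal (1.3), (1.4) and $-\frac12$ respectively.

**Proof.** It suffices to treat $j=0$, with $\alpha$ independent of $\delta$. Indeed, by (3.4) all derivatives of $R$, and all $\lambda$-derivatives of $R_0$, are $O(\lambda)$. Lemma 2.2, with $s=\varepsilon^\delta$ and $k$ large, then gives the cases $j=1,2$ at the cost of a factor $\varepsilon^{-2\delta}$. We decrease $\alpha$ and shrink $\mathcal P$ slightly.

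**Step 1. The energy of the truncated bubbles.** Let $\nu_t^\circ$ be $\nu^{\sigma_t}$ restricted to $|y|<\tau/\varepsilon_t$, with each component renormalized to have mass $2\pi\sigma_{it}$. Put $\mu^\circ=\sum_t[\nu_t^\circ]_t$, $b^\circ=(b^{\sigma_t})$ and $\nu_t'=T^\infty(\nu_t^\circ,b^{\sigma_t})$.

The difference $\nu_t^\circ-\nu^{\sigma_t}$ has zero masses and norm $O(\varepsilon^{\beta-})$. By the planar form of (3.5), and because $(\nu^{\sigma_t},b^{\sigma_t})$ is a critical point of $J^\infty$,
$$\nu_t'=\nu^{\sigma_t}\big(1+O(\varepsilon^{\beta-})\big),\qquad J^\infty(\nu_t^\circ,b^{\sigma_t})=E(\sigma_t)+O(\varepsilon^{2\beta-}).\tag{4.2}$$
By Newton's theorem, $\nu_{it}'=e^{I'_{it}}|y|^{-m_{it}}$ for $|y|\ge\tau/\varepsilon_t$, where $e^{I'_{it}}=2\pi\sigma_{it}/\int e^{U_i^\infty(\nu_t^\circ,b^{\sigma_t})}$.

Let $\mu_t'=[\nu_t^\circ]_t-2\pi\sigma_t\delta_{x_t}$. It is radial with zero mass, so $G_0\mu_t'$ vanishes outside $B_\tau(x_t)$. Hence $\sum_tA(G\mu_t'-G_0\mu_t')$ is harmonic on $M$, and so equals a constant $\kappa\in\mathbb R^n$. This has two consequences.

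First, on $\Omega_t$,
$$\tilde h_ie^{U_i(\mu^\circ,b^\circ)}=e^{\kappa_i+H_{it}-I'_{it}}\,\varepsilon_t^{2-m_{it}}\,\tilde\mu_i,\qquad\tilde\mu_i=\begin{cases}e^{\varphi_{it}-H_{it}}[\nu'_{it}]_t&\text{on }B_\tau(x_t),\\ e^{I'_{it}-H_{it}}\varepsilon_t^{m_{it}-2}W_i&\text{elsewhere.}\end{cases}\tag{4.3}$$

Second, $AG^{\rm reg}\sum_t\mu_t'=\kappa$ on the discs, and each $\mu'_t$ has zero mass. With $\rho=2\pi\sum_t\sigma_t$, this gives
$$\frac12\int\mu^\circ\cdot AG\mu^\circ=\sum_t\Big[\frac12\int\nu_t^\circ\cdot AG_0\nu_t^\circ+\pi\lambda_t\,\sigma_t\cdot m_t\Big]+2\pi^2\sum_{t,s}(\sigma_t\cdot A\sigma_s)G^{\rm reg}(x_t,x_s)+\rho\cdot\kappa.$$

When these are inserted into $J$, the constant $\kappa$ cancels. With $\Delta_{it}=\int_{\Omega_t}\tilde\mu_i-2\pi\sigma_{it}$ we obtain the exact formula
$$J(\mu^\circ,b^\circ)=\sum_t\big[\pi Q(\sigma_t)\lambda_t+J^\infty(\nu_t^\circ,b^{\sigma_t})\big]-F-\sum_{i,t}2\pi\sigma_{it}\ln\Big(1+\frac{\Delta_{it}}{2\pi\sigma_{it}}\Big).\tag{4.4}$$

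**Step 2. The numbers $\Delta_{it}$.** Let $K_{it}(r)=\frac14L_{it}r^2+O(r^4)$ be the mean of $e^{\varphi_{it}-H_{it}}-1$ over $|z-x_t|=r$. Since $\nu_t'$ is radial, (4.2) and (4.3) give
$$\Delta_{it}=\int_{B_\tau(x_t)}K_{it}\,[\nu_i^{\sigma_t}]_t+e^{I_i(\sigma_t)}\varepsilon_t^{m_{it}-2}\Big(e^{-H_{it}}\int_{\Omega_t\setminus B_\tau(x_t)}W_i-\frac{2\pi\tau^{2-m_{it}}}{m_{it}-2}\Big)+O(\varepsilon^{2\beta-}).\tag{4.5}$$
The two main terms are $O(\varepsilon^{\min\{2,\,m_i^*-2\}-})$. In particular $\Delta_{it}=O(\varepsilon^{\beta-})$.

From (4.2) and (4.3) we now get $\|\mathcal N(\mu^\circ,b^\circ)\|=O(\varepsilon^{\beta'-})$. By (3.3) and $DJ(\mu(P),b(P))=0$, it follows that $\mathcal F=J(\mu^\circ,b^\circ)+O(\varepsilon^{2\beta'-})$. Thus
$$R=\sum_{i,t}\Delta_{it}+O(\varepsilon^{2\beta'-})=O(\varepsilon^{\beta-}).$$

Suppose $m^*<4$. Then $2\beta'>\beta$, and the indices outside $\hat I$ contribute $O(\varepsilon^{\beta+\alpha})$. For $i\in\hat I$, replace $[\nu_i^{\sigma_t}]_t$ in (4.5) by $e^{I_i(\sigma_t)}\varepsilon_t^{m_{it}-2}|z-x_t|^{-m_{it}}$. By (3.7), the error is $O(\varepsilon^{2\beta'-})$. What remains is $D_{it}\varepsilon_t^{m_{it}-2}$, with $D_{it}$ the finite part (1.3) taken at $(\sigma,x)$. This proves the proposition for $m^*<4$.

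Suppose $m^*=4$. We make the same replacement only against $K_{it}-\frac14L_{it}r^2$, with error $O(\varepsilon^{4-})$. For the quadratic part, (3.7) gives
$$\int_{|y|<\tau/\varepsilon_t}|y|^2\nu_i^{\sigma_t}=2\pi e^{I_i(\sigma_t)}\Big(\int_0^{\lambda_t+\ln\tau}e^{(4-m_{it})s}ds+C_{it}\Big)+O(\varepsilon^{2-}),$$
and $C_{it}=-\frac12$ for the explicit profile $\nu^*$. Collect all multiples of $\varepsilon_t^{m_{it}-2}$ into $D_{it}$. Then $\Delta_{it}$ equals the square bracket in $R_0$, up to $O(\varepsilon^{4-})$. At $(\sigma^*,q^*)$ this $D_{it}$ does not depend on $\tau$, and letting $\tau\to0$ identifies it with (1.3).

**Step 3. The first-order correction when $m^*=4$.** It remains to compute $\mathcal F-J(\mu^\circ,b^\circ)$ up to $O(\varepsilon^{3-})$. By (4.3), in the norm of $X$,
$$T_i(\mu^\circ,b^\circ)-\mu_i^\circ=\sum_t\varepsilon_t\big[\nu_i^{\sigma_t}\,p_{it}\cdot y\big]_t+O(\varepsilon^{2-}).\tag{4.6}$$
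Let $(\nu_t^1,b_t^1)$ solve the planar linear equation
$$D\mathcal N^\infty(\nu^{\sigma_t},b^{\sigma_t})[\nu_t^1,b_t^1]=\big((\nu_i^{\sigma_t}p_{it}\cdot y)_i,\,0\big).$$
By uniqueness, $\nu_t^1$ and $\xi_t=AG_0\nu_t^1+b_t^1\zeta$ are odd. Hence $\nu_{it}^1=\nu_i^{\sigma_t}(\xi_{it}+p_{it}\cdot y)$, and $\xi_t$ is bounded by (3.5). It follows that $\nu_t^1=O(\langle y\rangle^{-3+})$ and $\xi_t=O(\langle y\rangle^{-1+})$.

Put $\mu^1=\sum_t\varepsilon_t[\nu_t^1]_t$ and $b^1=(\varepsilon_tb_t^1)$. On each disc, $\mu^1$ has zero mass and $\int|z-x_t||\mu^1|=O(\varepsilon^{2-})$. So $U(\mu^1,b^1)=\varepsilon_t\xi_t+O(\varepsilon^{2-})$ on $B_\tau(x_t)$, and $U(\mu^1,b^1)=O(\varepsilon^{2-})$ off the discs. Together with (4.6), this gives $\mathcal N(\mu^\circ+\mu^1,b^\circ+b^1)=O(\varepsilon^{2-})$. By (3.3), this point lies within $O(\varepsilon^{2-})$ of the solution.

Apply the trapezoid rule to $J$ between $(\mu^\circ,b^\circ)$ and the solution, where $DJ=0$. By (3.2) and (4.6),
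$$\mathcal F-J(\mu^\circ,b^\circ)=\tfrac12DJ(\mu^\circ,b^\circ)[\mu^1,b^1]+O(\varepsilon^{3-})=-\sum_tS_t\varepsilon_t^2+O(\varepsilon^{3-}),$$
where $S_t=\frac12\sum_i\int\nu_i^{\sigma_t}(p_{it}\cdot y)\xi_{it}$.

At $(\sigma^*,q^*)$ we have $\sum_i\sigma_i^*p_{it}=0$ by (G). Identity (A.1) then gives $b_t^1=0$, so $S_t$ is the number (1.4). The same relation shows that adding $Z_1$ or $Z_2$ to $\xi$ does not change it. $\Box$

## 5. Proof of Theorems 1.1, 1.2 and 1.3

### 5.1 A scalar equation

Fix $\rho$ near $\rho^*$, and put $\bar\sigma=\rho/2\pi N$, $\bar m=A\bar\sigma$ and $\bar w=\bar m-2\cdot\mathbf1$. On $\mathcal P_\rho$ we use the coordinates $\lambda$ and $v=(\theta,\ell,x)$, where
$$\sigma_t=\bar\sigma+\eta_t,\qquad\eta_t=\theta_t/\lambda,\qquad\lambda_t=\lambda+\ell_t,\qquad\sum_t\theta_t=0,\qquad\sum_t\ell_t=0.$$
If $N=1$, then $\theta$ and $\ell$ vanish. Write $\{a_t\}=a_t-\frac1N\sum_sa_s$ and $H_t=(H_{it})_i$.

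By (4.1), criticality in $\eta$, $\ell$ and $x$ reads
$$\begin{aligned}A\theta_t+\ell_t\bar w+\big\{\ell_tA\eta_t+H_t-\tfrac1{2\pi}\nabla E(\sigma_t)\big\}&=-\tfrac1{2\pi}\{\partial_{\sigma_t}R\},\\ \bar w\cdot\theta_t+\tfrac12\{\theta_t\cdot A\eta_t\}&=-\tfrac\lambda{2\pi}\{\partial_{\lambda_t}R\},\\ \nabla_xF&=-\nabla_xR.\end{aligned}\tag{5.1}$$
The left side is a smooth function $\mathcal E(v,\eta,\rho)$, affine in $(\theta,\ell)$. The right side is $O(\varepsilon^{\beta-})$, and so are its first derivatives. The limit system $\mathcal E(v,0,\rho^*)=0$ is
$$A\theta_t+\ell_tw=-\{H_t\},\qquad w\cdot\theta_t=0,\qquad\nabla f(x)=0.$$
By Lemma 2.1(a) and (G), it has a unique solution $v^*=(\theta^*,\ell^*,0)$ with $x$ small, and this solution is non-degenerate. Moreover, $\theta^*=0$ exactly when $q^*$ is balanced.

For large $\lambda$, the implicit function theorem gives a unique solution $v(\rho,\lambda)$ of (5.1) near $v^*$. With a prime denoting $d/d\lambda$ at fixed $\rho$, it satisfies
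$$|v-v^*|\le C\big(|\rho-\rho^*|+|\theta|/\lambda+\varepsilon^{\beta-}\big),\qquad|v'|\le C\big(|\theta|/\lambda^2+\varepsilon^{\beta-}\big).\tag{5.2}$$

The points $P^k$ of Proposition 3.3 lie on this branch. Indeed, $\eta^k\to0$ and $x^k\to0$, so the linear part of $\mathcal E$ in $(\theta,\ell)$ is uniformly invertible along $P^k$. This forces $v^k\to v^*$.

Since $\sum_tQ(\sigma_t)=N\Lambda(\rho)-\sum_t\eta_t\cdot A\eta_t$, the remaining equation $\partial_\lambda\mathcal F=0$ is
$$\pi N\Lambda(\rho)=\Theta_\rho(\lambda):=\frac\pi{\lambda^2}\sum_t\theta_t\cdot A\theta_t+\partial_\lambda R,\tag{5.3}$$
evaluated at $v=v(\rho,\lambda)$. We have passed from $\nabla\mathcal F$ to (5.1) and (5.3) by a change of variables and multiplication by an invertible matrix. By Proposition 3.2, *each root of (5.3) gives a solution of (1.1), and this solution is non-degenerate exactly when $\Theta_\rho'(\lambda)\ne0$.*

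**Lemma 5.1.** For some $\vartheta$ lying between two positive constants,
$$\Theta_\rho'(\lambda)=\vartheta\,|\theta|^2\lambda^{-3}+\partial_\lambda^2R+O(\varepsilon^{2\beta-}).$$

**Proof.** By (5.2) and Proposition 4.1,
$$\Theta_\rho'=-2\pi\lambda^{-3}\sum_t\theta_t\cdot A\theta_t+\partial_\lambda^2R+O\big(|\theta|^2\lambda^{-4}+|\theta|\varepsilon^{\beta-}+\varepsilon^{2\beta-}\big).$$
The middle error term is bounded by the other two. The second line of (5.1) gives $|w\cdot\theta_t|\le o(1)|\theta|+C\varepsilon^{\beta-}$. So Lemma 2.1(a) gives $-\sum_t\theta_t\cdot A\theta_t\ge c|\theta|^2-C\varepsilon^{2\beta-}$. $\Box$

For $i\in\hat I$ put
$$g_i=e^{-(\bar m_i-2)\lambda}\quad(m^*<4),\qquad g_i=e^{-2\lambda}\int_0^\lambda e^{(4-\bar m_i)s}ds\quad(m^*=4).$$

**Lemma 5.2.** Let $q^*$ be balanced, $c=e^{-\beta\ell_1^*}$ and $j\in\{1,2\}$. Along the branch, as $\rho\to\rho^*$ and $\lambda\to\infty$,
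$$\partial_\lambda^jR=c(-\beta)^j\sum_{i\in\hat I}\big(d_i+o(1)\big)g_i.\tag{5.4}$$
If moreover $|\rho-\rho^*|=O(\varepsilon^{\beta/2-})$, then
$$\partial_\lambda^jR=c(-\beta)^j\big(d+o(1)\big)g,\tag{5.5}$$
where $(d,g)$ is $(\sum_{\hat I}d_i,\varepsilon^\beta)$ in case A, $(\sum_Id_i,\lambda\varepsilon^2)$ in case B, and $(d_0,\varepsilon^2)$ in case C.

**Proof.** Here $\theta\to0$, so $m_{it}-\bar m_i=o(1/\lambda)$. The limit system gives $e^{-\beta\ell_t^*}=c\,\omega_t$. Now differentiate $R_0$. If $m^*=4$, note that $\varepsilon^2+\varepsilon^{\bar m_i-2}=o(g_i)$, so only the terms containing the integral matter. This gives (5.4).

Under the extra assumption, (5.2) gives $|v-v^*|=O(\varepsilon^{\beta/2-})$. In cases A and B we then have $g_i=(1+o(1))g$, and (5.5) follows.

In case C, we may freeze $(\sigma,x,\ell)$ at their limits in $\partial_\lambda^jR_0$, with error $o(\varepsilon^2)$. The frozen $R_0$ is
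$$c\,\varepsilon^2\sum_t\omega_t\Big[S_t+\sum_i\Big(D_{it}+\frac\pi2e^{I_i}L_{it}\big(\lambda+\ell_1^*-\tfrac12\ln\omega_t-\tfrac12\big)\Big)\Big].$$
This equals $c\,d_0\varepsilon^2$, because $\sum_Id_i=0$. $\Box$

### 5.2 Proof of Theorems 1.1 and 1.2

Suppose that one of the conclusions fails along a subsequence. By Proposition 3.3 and Section 5.1, along a further subsequence the solutions are determined by roots of (5.3), with $\rho=\rho^k$, which tend to infinity. It therefore suffices to find $\lambda_0$ such that, for large $k$, $\Theta_\rho'$ has no zero on $[\lambda_0,\lambda]$ whenever $\lambda\ge\lambda_0$ is a root. Then there is at most one such root, and it is simple.

In case (i) we have $\theta^*\ne0$. Lemma 5.1 and $\partial_\lambda^2R=O(\varepsilon^{\beta-})$ give $\Theta_\rho'>0$ for all large $\lambda$.

In case (ii), Lemma 5.1 and (5.4) show that $\Theta_\rho'$ has the common sign of the $d_i$. The term in $\theta$ is nonnegative, and it is absent if $N=1$.

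In case (iii), (5.2) gives $|\theta|\le C(|\rho-\rho^*|+\varepsilon^{\beta-})$. At a root, (1.5) and (5.3) yield
$$|\rho-\rho^*|^2\le C\big(|\rho-\rho^*|^2\lambda^{-2}+|\partial_\lambda R|+\varepsilon^{2\beta-}\big).$$
This implies first that $|\rho-\rho^*|=O(\varepsilon^{\beta/2-})$, and then, by (5.5), that $|\rho-\rho^*|^2\le Cg(\lambda)$. Since $g$ is decreasing, the last bound holds on all of $[\lambda_0,\lambda]$. On this interval $|\theta|^2\le Cg$, so Lemma 5.1 and (5.5) give $\Theta_\rho'=c\beta^2(d+o(1))g\ne0$. $\Box$

### 5.3 Proof of Theorem 1.3

Here $N=1$ and $\Theta_\rho=\partial_\lambda R$. Let $\lambda_1$ be arbitrarily large. If $\Theta_{\rho^*}\equiv0$ on $[\lambda_1,\infty)$, then every $\lambda\ge\lambda_1$ gives a degenerate solution with parameter $\rho^*$, and we are done. Otherwise, increase $\lambda_1$ so that $\Theta_{\rho^*}(\lambda_1)\ne0$. Suppose this number is negative; the other case is symmetric. Pick $j\in\hat I$ with $d_j<0$.

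Lower the $j$-th entry of $A\rho^*$ slightly, and then rescale back to $\Gamma_1$. This gives $\rho\in\Gamma_1$, as close to $\rho^*$ as we like, with $\Theta_\rho(\lambda_1)<0$ and $\bar m_j<\bar m_i$ for all $i\ne j$. Also $\bar m_j<4$, because $\sum_i\bar\sigma_i(\bar m_i-4)=0$. So $g_i=o(g_j)$ as $\lambda\to\infty$ for $i\in\hat I\setminus\{j\}$. By (5.4), $\Theta_\rho(\lambda)>0$ for all large $\lambda$.

The function $s\mapsto\Lambda((1-s)\rho)$ vanishes at $s=0$ and has positive derivative there. On the other hand, $\Theta$ and its $\rho$-derivative are $O(\varepsilon^{\beta-})$. So for each $\lambda\ge\lambda_1$ there is a unique small $s(\lambda)$ such that $\lambda$ is a root of (5.3) for the parameter $(1-s(\lambda))\rho$. The function $s$ is smooth, has the sign of $\Theta_\rho$, and is $O(\varepsilon^{\beta-})$.

Thus $s$ is negative at $\lambda_1$, positive for large $\lambda$, and tends to $0$. At its maximum we have $\Theta'=0$, which gives a degenerate solution. It also takes the same value at two points that are as far apart as we like. These give two solutions with the same parameter. They are distinct, because $\max\mu$ is comparable to $e^{2\lambda}$.

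Letting $\lambda_1\to\infty$ produces the required sequences. They blow up at $q^*$, since $\|\mu\|\le C$ and $x\to0$. $\Box$

## Appendix A. The linear operator and a remark

### A.1 An invertibility result

**Lemma A.1.** The planar operator $D\mathcal N^\infty(\nu^*,0)$ at $\sigma=\sigma^*$ is invertible. For small $r'$, the operator $D\mathcal N(\mu^*,0)$ has an inverse that is bounded uniformly on $\mathcal P$.

**Proof.** On $\Omega_t$ we have $DT_i[\dot\mu,\dot b]=T_i\,\tilde U_i$, where $\tilde U_i$ is $U_i(\dot\mu,\dot b)$ minus its $T_i$-mean over $\Omega_t$. For bounded $(\dot\mu,\dot b)$, the functions $\tilde U$ are locally equi-Lipschitz in $y$. By (3.6), $DT$ decays faster than the weight in the norm. Hence $DT$ is compact, and both operators are Fredholm of index zero.

**Step 1. The planar kernel.** Suppose that $\dot\nu=\nu^*(\phi+\varrho)$ has zero masses, where $\phi=AG_0\dot\nu+\text{const}$ and $\varrho$ is a given function. Differentiating $V=AG_0\nu^*+\text{const}$ along translations and dilations gives $Z_a=AG_0Y_a+\text{const}$, and $\int Y_a=0$. Since $AG_0$ is symmetric, $\int Z_a\cdot\dot\nu=\int Y_a\cdot\phi$. That is,
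$$\int Y_a\cdot\varrho=0,\qquad a=0,1,2.\tag{A.1}$$
For an element of the kernel, $\varrho=\dot b\zeta$, so $\dot b=0$ by (2.2). Then $\phi$ is bounded by (3.5) and solves the linearized limit system. By Proposition 2.1(c), $\dot\nu$ is a combination of the $Y_a$. The constraints $\int\zeta_a\cdot\dot\nu=0$ and (2.2) give $\dot\nu=0$.

**Step 2. Uniformity.** Suppose that, along a sequence with $r'\to0$, we have $\|\dot\mu\|+|\dot b|=1$ and $D\mathcal N(\mu^*,0)[\dot\mu,\dot b]\to0$. Along a subsequence, $\tilde U$ converges locally uniformly in $y$ at each point $x_t$. By (3.6), $\|\dot\mu-\sum_t[\dot\nu_t]_t\|\to0$ for some functions $\dot\nu_t$. The regular part of $G$ and the other pieces contribute only constants to $\tilde U$ in the limit. So $(\dot\nu_t,\lim\dot b_t)$ lies in the planar kernel and vanishes. This contradicts the normalization. $\Box$

### A.2 A remark on unbalanced blowup

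Unbalanced configurations satisfying (G) are easy to produce when $N\ge2$. Multiplying $h_1$ by a function equal to suitable different constants near the points $q_t^*$ destroys balance and preserves (G).

At such a configuration, (5.3) gives $\Theta_\rho(\lambda)\asymp-\lambda^{-2}$. So every sequence $\rho^k\to\rho^*$ with $\Lambda(\rho^k)<0$ carries blowup solutions, and their local masses differ by an amount of order $1/\lambda$.

This agrees with [AFHZ], where balance is derived on the side $\Lambda\ge0$. On the side $\Lambda<0$ it conflicts with [HZ, Theorems 1.2 and 1.6] and with the comparison of bubbles used in [CLZ2]. None of those estimates is used above.
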